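\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathds 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\y}{\mathbf y}
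\newcommand{\z}{\mathbf z}
\newcommand{\SR}{\mathcal R}
\newcommand{\vep}{\varepsilon}
\newcommand{\cip}{\stackrel{\P}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MP}{Mar\v cenko--Pastur}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offdiag}{offdiag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\title{How Many Ties Can a Spectrum Bear?\\ Sharp Thresholds for Correlation Matrices in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the limiting eigenvalue distributions of Spearman's $\rho$ and Kendall's $\tau$ matrices for $n$ observations of $p$ independent variables, with arbitrary marginal distributions and arbitrary relative growth of $p$ and $n$. For $p=O(n)$, the semicircle or \MP\ law appears if and only if, for all but $o(p)$ variables, the probability mass outside the largest atom is of larger order than $(np)^{-1/2}$. We also find what replaces these laws when the condition fails. For $p/n\to\infty$, the limit for Kendall's $\tau$ depends on each marginal through one explicit tie probability. The threshold comes from a necessary and sufficient Lindeberg condition for matrices with exchangeable rows on the unit sphere. As a further consequence, a finite variance suffices for the semicircle law of the sample correlation matrix, however slowly the dimension grows.
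\end{abstract}

\section{Introduction}

Spearman's $\rho$ and Kendall's $\tau$ measure dependence without any moment assumption, and they are routinely computed from ordinal data and counts. In high dimensions such data are often sparse: a typical variable takes one value in almost every observation. To read the spectrum of a rank correlation matrix, one needs to know its shape under independence, and how many ties that shape tolerates.

For continuous data with dimension $p$ proportional to the sample size $n$, the limiting spectra were found by Bai and Zhou \cite{BZ} for Spearman's $\rho$ and by Bandeira, Lodhia and Rigollet \cite{BLR} for Kendall's $\tau$. Bousseyroux, Espana and Smerlak \cite{BES} treated Kendall's $\tau$ when $p$ is proportional to $n^2$; see \cite{BE} for more general kernels. The work closest to ours is that of D\"ornemann, Fleermann and Heiny \cite{DFH}. They admit ties, provided that the atoms of all marginals are bounded away from one, and obtain the semicircle law for $p/n\to0$ and the \MP\ law for $p/n\to\gamma>0$. For Kendall's $\tau$ they introduce a suitable normalization, prove convergence in probability, and ask about the regime $p/n\to\infty$. Shevade and Bhattacharjee \cite{SB} study the unnormalized Kendall matrix for $p/n\to0$. They allow non-identically distributed observations and nearly degenerate variables, but the latter carry vanishing weight in that matrix.

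The results of \cite{DFH} rest on a theorem for matrices with rows on the unit sphere, which requires a fourth moment condition and also covers sample correlation matrices. In the proportional regime, necessary and sufficient conditions for the \MP\ law are known for several models \cite{Yaskov,HM,DH,DY}. We are not aware of such a condition for correlation matrices when $p/n\to0$. In that regime the fourth moment condition turns out to be far from necessary.

This paper contributes the following.
\begin{enumerate}
\item We replace the non-degeneracy assumption of \cite{DFH} by a necessary and sufficient condition. It is the same for Spearman's $\rho$ and Kendall's $\tau$, and the convergence is almost sure for both.
\item We describe the spectra when this condition fails. At the threshold, and for $p/n\to0$, the limit is that of a sparse Erd\H os--R\'enyi graph.
\item We find the limit for Kendall's $\tau$ in the whole range $p/n\to\infty$, for arbitrary marginals.
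\item We characterize the semicircle and \MP\ laws for exchangeable rows on the unit sphere, and deduce the exact tail condition for sample correlation matrices.
\item We show that for $p/n\to0$ the entries of such Gram matrices can always be made conditionally independent without changing the limiting spectrum.
\end{enumerate}
Section~\ref{sec:results} contains the results. The theorems on general exchangeable rows are proved in Section~\ref{sec:sphereproofs}, those on Spearman's $\rho$ in Section~\ref{sec:spearproofs}, and the one on Kendall's $\tau$ in Section~\ref{sec:kendallproofs}.

\section{Eigenvalue distributions of dependency measures}\label{sec:results}

\subsection{Preliminaries}

Limits are taken as $p\to\infty$, with $n=n_p\to\infty$, and we put $\gamma_p=p/n$. The data matrix $\bX=(X_{it})\in\R^{p\times n}$ has independent rows, and the entries within a row are i.i.d. Their law may depend on $i$ and $p$. The letter $\iota$ denotes a uniform random index in $\{1,\dots,p\}$, independent of everything else. We write $\offdiag(\bA)=\bA-\diag(\bA)$.

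\medskip\noindent\textbf{Spectral distributions.}
For a symmetric $p\times p$ matrix $\bA$, let $F_\bA$ be the empirical distribution of its eigenvalues and $s_\bA(z)=p^{-1}\tr(\bA-z\bI)^{-1}$, $z\in\C^+$, its Stieltjes transform. The \emph{limiting spectral distribution} (LSD) is the almost sure weak limit of $F_\bA$. We write $\bA\simeq\bB$ if the L\'evy distance $L(F_\bA,F_\bB)$ tends to zero almost surely. For our matrices, almost sure convergence and convergence in probability are equivalent (Lemma~\ref{lem:conc}).

\medskip\noindent\textbf{Limit laws.}
Let $\mu_0$ be the semicircle law on $[-2,2]$. For $\gamma>0$, let $\mu_\gamma$ be the law of $(\eta-1)/\sqrt\gamma$, where $\eta$ has the \MP\ law with ratio $\gamma$ and mean one. For all $\gamma\ge0$, the first four moments of $\mu_\gamma$ are $0,1,\sqrt\gamma,2+\gamma$, and its Stieltjes transform $s$ satisfies
\begin{equation}\label{eq:mp}
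s=-\frac1{z+b},\qquad b=s+\sqrt\gamma\,(1+zs).
\end{equation}
Here $b$ is the Stieltjes transform of the probability measure $\mu_\gamma^*(dx)=(1+\sqrt\gamma x)\mu_\gamma(dx)$.

For $\kappa\in[0,\infty)$ and a probability measure $\nu$ on $[0,1]$, let $\mu_{\kappa,\nu}$ be the law whose Stieltjes transform $s$ is given by
\begin{equation}\label{eq:general}
s=-\int\frac{\nu(d\theta)}{z+\theta b},\qquad
b=\Phi(b):=\int\frac{\theta(\sqrt\kappa\, b-1)}{z+\theta b}\,\nu(d\theta),\qquad \Im b\ge0,
\end{equation}
on $\Omega=\{z\in\C^+:(\Im z)^2>2+2\sqrt\kappa|z|\}$. Whenever this law occurs below, its existence and uniqueness follow from Lemma~\ref{lem:sce}. If $\nu$ is the point mass at $\theta$, then \eqref{eq:mp} shows that $\mu_{\kappa,\nu}$ is $\mu_\kappa$ scaled by $\theta$.

\subsection{Spearman's $\rho$ and Kendall's $\tau$}

The centered fractional rank of $X_{it}$ within its row is
\[
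\check Q_{it}=\frac12\sum_{u=1}^n\sign(X_{it}-X_{iu}).
\]
Let $\bZ=(Z_{it})$ be the matrix with rows $\z_i=\check Q_{i\cdot}/\|\check Q_{i\cdot}\|$, where $\z_i=0$ if row $i$ of $\bX$ is constant. Spearman's matrix is $\SR=\bI+\offdiag(\bZ\bZ')$. It equals $\bZ\bZ'$ if no row is constant. We measure the distance of a row from degeneracy by
\[
\delta_i=1-\max_{x}\P(X_{i1}=x),\qquad k_i=n-\max_x\#\{t:X_{it}=x\}.
\]
The assumption in \cite{DFH} is $\liminf_p\min_i\delta_i>0$.

\begin{theorem}[Spearman's $\rho$]\label{thm:spearman}
Let $p/n\to\gamma\in[0,\infty)$. Then $\sqrt{n/p}\,(\SR-\bI)$ has the LSD $\mu_\gamma$ if and only if
\begin{equation}\label{eq:threshold}
\frac1p\,\#\big\{i:\sqrt{np}\;\delta_i\le C\big\}\to0\qquad\text{for every }C>0.
\end{equation}
\end{theorem}

The next result describes the spectrum whether or not \eqref{eq:threshold} holds. Let $\mathcal T_m$ be the set of closed walks $u_1t_1u_2t_2\cdots u_mt_mu_1$ that alternate between row vertices $u_l$ and column vertices $t_l$ and whose edges form a tree, taken up to relabeling within the two classes. For such a walk, $U$ is its set of row vertices, $d_u$ is the degree of $u$ in the tree, and $h_u=\#\{l\le m:u_l=u\}$.

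\begin{theorem}[Arbitrary ties]\label{thm:sparse}
\begin{enumerate}
\item[(1)] Let $p/n\to0$ and $q_{ij}=\min(1,k_ik_j/n)$. Let $\bA$ be symmetric with zero diagonal. Given $k_1,\dots,k_p$, let its entries $A_{ij}$, $i<j$, be independent, equal to $\pm(pq_{ij})^{-1/2}$ with probability $q_{ij}/2$ each, and zero otherwise. Then $\sqrt{n/p}\,(\SR-\bI)\simeq\bA$.

In particular, suppose that $\delta_i=\delta$ for all $i$ and $\sqrt{np}\,\delta\to c<\infty$. If $c>0$, the LSD is that of $c^{-1}$ times the adjacency matrix of the Erd\H os--R\'enyi graph on $p$ vertices with edge probability $c^2/p$. If $c=0$, it is the point mass at zero.
\item[(2)] Let $p/n\to\gamma>0$, and let $n\delta_\iota$ converge in distribution to $\Lambda\in[0,\infty]$. Given $\Lambda$, let $K$ be Poisson with mean $\Lambda$, with $K=\infty$ if $\Lambda=\infty$. Then the LSD of $\SR$ is the unique law on $[0,\infty)$ with moments
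\begin{equation}\label{eq:moments}
\P(K=0)+\sum_{\mathcal T_m}\gamma^{|U|-1}\prod_{u\in U}\E\Big[\frac{K(K-1)\cdots(K-d_u+1)}{K^{h_u}}\Big],\qquad m\ge1.
\end{equation}
The fraction is read as $0$ if $K=0$ and as $\1(d_u=h_u)$ if $K=\infty$.
\end{enumerate}
\end{theorem}

The Erd\H os--R\'enyi limit exists by \cite{KSV,Zak}. Tree expansions such as \eqref{eq:moments} are familiar from models with localized rows \cite{BC,HY}.

Kendall's matrix $\boldsymbol\tau$ has the entries
\[
\tau_{ij}=\binom n2^{-1}\sum_{s<t}\sign(X_{is}-X_{it})\sign(X_{js}-X_{jt}).
\]
Following \cite{DFH}, we consider
\[
\bT=\mathbf D^{-1/2}\offdiag(\boldsymbol\tau)\mathbf D^{-1/2},\qquad \mathbf D=\diag\big(12n^{-3}\|\check Q_{i\cdot}\|^2\big),
\]
with the convention $0^{-1/2}=0$. For $p/n\to\infty$ we need $N=\binom{n-1}2$, $\bJ=\diag(\1(k_i>0))$ and
\[
\theta_i=\tfrac12\,\P\big(X_{i1},X_{i2},X_{i3}\text{ are distinct}\ \big|\ \text{they are not all equal}\big),
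\]
where $\theta_i=0$ if $\delta_i=0$. Let $c_{i2}$ and $c_{i3}$ count the pairs and the triples of observations in row $i$ whose values are distinct. The sample version of $\theta_i$ is $\hat\theta_i=c_{i3}/(nc_{i2}-c_{i3})$, with $0/0=0$. Put $\hat\Theta=\diag(\hat\theta_i)$.

\begin{theorem}[Kendall's $\tau$]\label{thm:kendall}
\begin{enumerate}
\item[(1)] If $p/n\to\gamma\in[0,\infty)$, then $\frac32\sqrt{n/p}\;\bT\simeq\sqrt{n/p}\,(\SR-\bI)$. Thus $\frac32\sqrt{n/p}\;\bT$ has the LSD $\mu_\gamma$ if and only if \eqref{eq:threshold} holds, and Theorem~\ref{thm:sparse} describes its spectrum in general.
\item[(2)] Let $p/n\to\infty$ and $p/N\to\kappa\in[0,\infty)$. If the law of $\theta_\iota$ converges weakly to $\nu$, then $\sqrt{N/p}\,(\frac32\bT+\bJ)$ has the LSD $\mu_{\kappa,\nu}$. If $\liminf_p\min_i\theta_i>0$, then $\sqrt{N/p}\;\hat\Theta^{-1/2}(\frac32\bT+\bJ)\hat\Theta^{-1/2}$ has the LSD $\mu_\kappa$.
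\item[(3)] If $p/N\to\infty$, then $\frac32\bT+\bJ\simeq-\diag(\theta_1,\dots,\theta_p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By compactness, every sequence of dimensions and marginals has a subsequence covered by Theorems~\ref{thm:sparse} and \ref{thm:kendall}. For $p/n\to\infty$, the LSD of $\bZ\bZ'$ is the point mass at zero because its rank is below $n$.

The matrix $\bT$ is no longer distribution-free when $p/n\to\infty$: a uniform law on $m\ge2$ points has $\theta_i=(m-2)/(2m+2)$, while continuous laws have $\theta_i=1/2$. The second normalization in part (2) restores this property. For continuous data and $\kappa>0$, part (2) gives the limit $\eta/3$ for $\boldsymbol\tau$, with $\eta$ \MP\ of ratio $\kappa$. This is the theorem of \cite{BES}, where an extension to other kernels with a common marginal law is also indicated.
\end{remark}

\subsection{Exchangeable rows on the unit sphere}

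A random vector is \emph{exchangeable} if its law is invariant under permutations of the coordinates. We call it \emph{centered} if its coordinates sum to zero.

\begin{theorem}[Unit sphere]\label{thm:sphere}
Let $p/n\to\gamma\in[0,\infty)$, and let $\bY=(Y_{it})\in\R^{p\times n}$ have independent exchangeable rows of norm one. Then $\sqrt{n/p}\,(\bY\bY'-\bI)$ has the LSD $\mu_\gamma$ if and only if
\begin{align}
&\frac np\sum_{i=1}^p\E\big[Y_{i1}^2\,\1\big(Y_{i1}^2>\vep\sqrt{p/n}\big)\big]\to0\qquad\text{for every }\vep>0,\label{eq:L}\\
&\beta_\iota\cip0,\qquad\text{where }\ \beta_i=\frac1{\sqrt{np}}\Big(\sum_{t=1}^nY_{it}\Big)^2.\label{eq:M}
\end{align}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.8]{DFH} it is assumed that
\[
a_p:=\frac{n^2}{p^2}\sum_i\E Y_{i1}^4\to0\qquad\text{and}\qquad a_p':=\frac{n^2}{p^{3/2}}\sum_i|\E Y_{i1}Y_{i2}|\to0.
\]
The left-hand side of \eqref{eq:L} is at most $a_p\sqrt{p/n}/\vep$, and $\E\beta_\iota\le(np)^{-1/2}+a_p'/\sqrt n$. So for $\gamma=0$ both assumptions can be weakened by diverging factors. The truncation level in \eqref{eq:L} corresponds to the one used by Bai and Yin \cite{BY}.

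That theorem is stated with equalities between some low-order moments in place of exchangeability. These equalities are not enough. Draw the rows independently and uniformly from the rows of $n^{-1/2}$ times a Hadamard matrix. Then $Y_{it}^2=1/n$ and $\E Y_{is}Y_{it}=0$ for $s\neq t$, so all its hypotheses hold. But the eigenvalues of $\bY\bY'$ are integers, which excludes the limit $\mu_\gamma$. The rows in all applications in \cite{DFH} are exchangeable, so those applications are covered by Theorem~\ref{thm:sphere}.
\end{remark}

For $p/n\to0$ the next theorem needs no Lindeberg condition. Given the order statistics of the rows, the matrix $\bW^*$ in it has independent entries above the diagonal.

\begin{theorem}[Decoupling]\label{thm:decouple}
Let $p/n\to0$, and let $\bY$ have independent, exchangeable, centered rows $\y_i$ with $\|\y_i\|\le1$. Let $\pi_{ij}$, $i<j$, be i.i.d.\ uniform permutations of the coordinates, independent of $\bY$. Let $\bW^*$ be symmetric with zero diagonal and $W^*_{ij}=\sqrt{n/p}\,\ip{\y_i}{\pi_{ij}\y_j}$ for $i<j$. Then $\sqrt{n/p}\,\offdiag(\bY\bY')\simeq\bW^*$.
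\end{theorem}

Finally, let all entries of $\bX$ be distributed as one fixed non-degenerate variable $X$. The sample correlation matrices $\bR$ and $\bR_c$ are the Gram matrices of the normalized rows of $\bX$, before and after subtracting the row means. A row vanishes with probability tending to zero, and the convention for such rows is immaterial. If $X$ is in the domain of attraction of the normal law (DAN), put $\xi=X-\E X$ and $\ell(x)=\E[\xi^2\1(|\xi|\le x)]$, and choose $a_n\to\infty$ with $a_n^2\sim n\ell(a_n)$.

\begin{theorem}[Sample correlation]\label{thm:corr}
Let $p/n\to\gamma\in[0,\infty)$ and $\sup_pn_{p+1}/n_p<\infty$.
\begin{enumerate}
\item[(1)] The matrix $\sqrt{n/p}\,(\bR_c-\bI)$ has the LSD $\mu_\gamma$ if and only if $X\in\mathrm{DAN}$ and
\begin{equation}\label{eq:ell}
\ell\big(a_n(p/n)^{1/4}\big)\big/\ell(a_n)\to1.
\end{equation}
\item[(2)] The matrix $\sqrt{n/p}\,(\bR-\bI)$ has the LSD $\mu_\gamma$ if and only if, in addition, $(\E X)^2\sqrt{n/p}=o(\ell(a_n))$.
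\end{enumerate}
The bound on $n_{p+1}/n_p$ is needed only for the necessity of $X\in\mathrm{DAN}$.
\end{theorem}

\begin{example}
If $\E X^2<\infty$, then \eqref{eq:ell} holds for every growth rate of $p$. By comparison, \cite[Example 2.11]{DFH} requires a tail index above $4-2/a$ when $n\approx p^a$. For the $t$-distribution with two degrees of freedom we have $\ell(x)\sim2\log x$, so \eqref{eq:ell} holds if and only if $\log p/\log n\to1$. For $\gamma>0$, condition \eqref{eq:ell} is automatic in DAN, in agreement with \cite{BZ,DH}.
\end{example}

\section{Proofs of Theorems \ref{thm:sphere}, \ref{thm:decouple} and \ref{thm:corr}}\label{sec:sphereproofs}

\subsection*{Preliminaries}

Constants in $\lesssim$ may depend on the spectral parameter $z$, but not on $p$ or on row indices. For symmetric matrices, \cite[Corollary A.41 and Theorem A.43]{BS} give
\begin{equation}\label{eq:pert}
L(F_\bA,F_\bB)^3\le p^{-1}\|\bA-\bB\|_F^2,\qquad \sup_x|F_\bA(x)-F_\bB(x)|\le p^{-1}\rank(\bA-\bB).
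\end{equation}
In particular, we may neglect a diagonal matrix whose $\iota$th entry tends to zero in probability.

\begin{lemma}\label{lem:conc}
Let $\bA$ be a function of $p$ independent random elements, such that changing one of them changes $\bA$ by a matrix of rank at most two. Then $\sup_x|F_\bA(x)-\E F_\bA(x)|\to0$ almost surely.
\end{lemma}
\begin{proof}
By \eqref{eq:pert} and McDiarmid's inequality, $\P(|F_\bA(x)-\E F_\bA(x)|>\vep)\le2e^{-p\vep^2/2}$. The same holds for left limits. Apply this at the $\vep,2\vep,\dots$ quantiles of $\E F_\bA$, and use monotonicity and the Borel--Cantelli lemma.
\end{proof}

The lemma applies to all matrices in our theorems, the $i$th random element being row $i$ together with the auxiliary variables of the pairs $(i,j)$, $j>i$. So we may work with expected spectral distributions or with convergence in probability.

A random vector $\y$ in a $d$-dimensional Euclidean space is \emph{isotropic} if $\E\ip{\y}{\mathbf x}^2=\E\|\y\|^2\|\mathbf x\|^2/d$ for all $\mathbf x$ in that space. A centered exchangeable vector in $\R^n$ is isotropic in the hyperplane of centered vectors, with $d=n-1$. For independent isotropic rows $\y_i$ with $\vartheta_i:=\E\|\y_i\|^2\le1$, put
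\[
\bW=\bW(\bY)=\sqrt{d/p}\,\offdiag(\bY\bY').
\]
Then $\E W_{ij}^2=\vartheta_i\vartheta_j/p$ for $i\ne j$. Hence $\E F_\bW$ is tight, and by \eqref{eq:pert} the difference between $n$ and $n-1$ in the scaling is negligible. Let $\tilde\bY$ be a second such matrix, with the pairs $(\y_i,\tilde\y_i)$ independent. Writing $\ip{\y_i}{\y_j}-\ip{\tilde\y_i}{\tilde\y_j}=\ip{\y_i-\tilde\y_i}{\y_j}+\ip{\tilde\y_i}{\y_j-\tilde\y_j}$, we get
\begin{equation}\label{eq:rows}
p\,\E\big(W_{ij}(\bY)-W_{ij}(\tilde\bY)\big)^2\le2\E\|\y_i-\tilde\y_i\|^2+2\E\|\y_j-\tilde\y_j\|^2 .
\end{equation}
Thus $\bW(\bY)\simeq\bW(\tilde\bY)$ whenever $\E\|\y_\iota-\tilde\y_\iota\|^2\to0$.

If $(Y_1,\dots,Y_n)$ is exchangeable and centered with norm at most one, then for fixed positive integers $m_1,\dots,m_r$,
\begin{equation}\label{eq:mixed}
\big|\E[Y_1^{m_1}\cdots Y_r^{m_r}]\big|\lesssim n^{-r}.
\end{equation}
Indeed, by inclusion--exclusion the sum of $\prod_lY_{t_l}^{m_l}$ over distinct $t_1,\dots,t_r$ is a fixed polynomial in the power sums $\sum_tY_t^m$, $m\geq1$, and these lie in $[-1,1]$.

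\subsection{A self-consistent equation}

Let the rows be independent and isotropic as above, and let $p/d\to\kappa\in[0,\infty)$. A subscript $-i$ indicates that index $i$ is deleted. Fix $z\in\C^+$ and put
\[
\bG=(\bW-z\bI)^{-1},\quad \bG_i=(\bW_{-i}-z\bI)^{-1},\quad \bB_i=\frac dp\bY_{-i}'\bG_i\bY_{-i},\quad q_i=\y_i\bB_i\y_i',
\]
and $b_p=p^{-1}\tr(\bG\bY\bY')$. We have $\Im q_i\ge0$ and $\Im b_p\ge0$, and the Schur complement formula reads $G_{ii}=-1/(z+q_i)$. Let $\E_i$ and $\Var_i$ denote the conditional mean and variance given $\bY_{-i}$. If $\max_j\E\|\y_j\|^4\lesssim1$, then $\E\|\bY\bY'\|_F^2\lesssim p+p^2/d\lesssim p$, and therefore
\begin{equation}\label{eq:BF}
\E\|\bB_i\|_F^2\le\frac{d^2}{p^2(\Im z)^2}\,\E\|\bY\bY'\|_F^2\lesssim\frac{d^2}p.
\end{equation}

\begin{lemma}\label{lem:sce}
Assume that $\E\big|\|\y_\iota\|^2-\vartheta_\iota\big|\to0$.
\begin{enumerate}
\item[(a)] With errors that tend to zero in $L^1$, uniformly in $i$,
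\[
\E_iq_i=\vartheta_ib_p+o(1),\qquad b_p=\frac1p\sum_j\vartheta_jG_{jj}+\sqrt\kappa\,(1+zs_\bW(z))+o(1).
\]
\item[(b)] If moreover the law of $\vartheta_\iota$ converges weakly to $\nu$, and $p^{-1}\sum_i\E\Var_i(q_i)\to0$ for every $z$, then $\bW$ has the LSD $\mu_{\kappa,\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Isotropy gives $\E_iq_i=\vartheta_ip^{-1}\tr(\bG_i\bY_{-i}\bY_{-i}')$. Insert $\bY\bY'=\diag(\|\y_j\|^2)+\sqrt{p/d}\,\bW$ and its analogue for $\bY_{-i}$, and use $\bG\bW=\bI+z\bG$. The assumption allows us to replace $\|\y_j\|^2$ by $\vartheta_j$. It remains to note that
\[
\sum_{j\ne i}|G_{jj}-(\bG_i)_{jj}|=\sum_{j\ne i}\frac{|G_{ij}|^2}{|G_{ii}|}\le\frac1{\Im z}.
\]

(b) By (a) and the variance assumption, $\E|q_\iota-\vartheta_\iota b_p|\to0$, so $\E|G_{\iota\iota}+(z+\vartheta_\iota b_p)^{-1}|\to0$. Since $b_p=O_\P(1)$, we may replace the law of $\vartheta_\iota$ by $\nu$ and obtain
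\[
s_\bW(z)=-\int\frac{\nu(d\theta)}{z+\theta b_p}+o_\P(1),\qquad b_p=\Phi(b_p)+o_\P(1).
\]
For $z\in\Omega$ and $b,b'$ in the closed upper half-plane,
\[
|\Phi(b)-\Phi(b')|=|b-b'|\,\Big|\int\frac{\theta(\sqrt\kappa z+\theta)}{(z+\theta b)(z+\theta b')}\nu(d\theta)\Big|\le\frac{|b-b'|}2 .
\]
Hence $|b-b'|\le2|b-\Phi(b)|+2|b'-\Phi(b')|$. Any sequence of approximate fixed points is therefore Cauchy. So $\Phi$ has exactly one fixed point $b$ in the closed half-plane, and $b_p\cip b$. Thus $\E s_\bW$ converges on the open set $\Omega$ to the function in \eqref{eq:general}. Tightness of $\E F_\bW$ completes the proof.
\end{proof}

\subsection{A Lindeberg criterion for centered rows}

\begin{proposition}\label{prop:lind}
Let $p/n\to\gamma\in[0,\infty)$, and let $\bY$ have independent, exchangeable, centered rows of norm at most one. Then $\bW(\bY)$ has the LSD $\mu_\gamma$ if and only if
\begin{equation}\label{eq:Lc}
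\E\sum_{t=1}^nY_{\iota t}^2\,\1\big(Y_{\iota t}^2\le\vep\sqrt{\gamma_p}\big)\to1\qquad\text{for every }\vep>0.
\end{equation}
\end{proposition}

\begin{proof}[Proof of sufficiency]
Choose $\vep_p\to0$ so slowly that \eqref{eq:Lc} holds with $\vep=\vep_p$. Set to zero all entries with $Y_{it}^2>\vep_p\sqrt{\gamma_p}$, and then project each row onto the centered vectors. This keeps the norms at most one and moves $\y_\iota$ by $o(1)$ in $L^2$. By \eqref{eq:rows} we may thus assume that
\[
Y_{it}^2\le\rho:=4\vep_p\sqrt{\gamma_p}\qquad\text{and}\qquad\E\vartheta_\iota\to1 .
\]
Only the variance assumption of Lemma~\ref{lem:sce}(b) has to be checked. Write $\bB_i=(B_{st})$.

Consider the matrix $(\E Y_{is}Y_{it}Y_{iu}Y_{iv})$ indexed by the pairs $s\ne t$ and $u\ne v$. By \eqref{eq:mixed}, its absolute row sums are $O(n^{-2}+n\cdot n^{-3}+n^2\cdot n^{-4})$. So its norm is $O(n^{-2})$, and
\[
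\E_i\Big|\sum_{s\ne t}B_{st}Y_{is}Y_{it}\Big|^2\lesssim n^{-2}\|\bB_i\|_F^2 .
\]
The covariance matrix of $(Y_{it}^2)_t$ acts on centered vectors as the scalar $\frac12\E(Y_{i1}^2-Y_{i2}^2)^2\le\rho/n$. On constant vectors it acts as $\Var(\|\y_i\|^2)/n\le(1-\vartheta_i)/n$. Hence
\[
\Var_i\Big(\sum_tB_{tt}Y_{it}^2\Big)\le\frac\rho n\sum_t|B_{tt}|^2+(1-\vartheta_i)\Big|\frac1n\sum_tB_{tt}\Big|^2 .
\]
We bound the diagonal of $\bB_i$ by the column norms of $\bY$, namely $|B_{tt}|\lesssim\gamma_p^{-1}\sum_jY_{jt}^2$. This gives $n^{-1}\sum_t|B_{tt}|\lesssim1$. By independence of the rows it also gives
\[
\E|B_{tt}|^2\lesssim1+\gamma_p^{-2}\sum_j\E Y_{jt}^4\le1+\rho/\gamma_p .
\]
Together with \eqref{eq:BF},
\[
\E\Var_i(q_i)\lesssim p^{-1}+\rho+\rho^2/\gamma_p+(1-\vartheta_i).
\]
Since $\rho^2/\gamma_p=16\vep_p^2$, the average over $i$ tends to zero.
\end{proof}

For the converse we first show that the rows of $\bW$ have norm close to one. This follows the strategy used for Wigner matrices by Chin \cite{Chin}; compare also \cite{Yaskov}. We then pass from $\bW$ to $\bY$ by an exchangeable pair in the sense of Stein \cite{Stein}. Fix $i\ne j$, and write $W=W_{ij}$ and
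\[
\Delta_{st}=\sqrt{d/p}\,(Y_{is}-Y_{it})(Y_{js}-Y_{jt}),\qquad\Delta=\Delta_{12}.
\]
Swapping the coordinates $s$ and $t$ of $\y_j$ turns $W$ into $W-\Delta_{st}$ and $\Delta_{st}$ into $-\Delta_{st}$. Moreover, $\sum_{s\ne t}\Delta_{st}=2nW$. Therefore, for measurable $f$ bounded on compact sets,
\begin{equation}\label{eq:stein}
\E[Wf(W)]=\frac d4\,\E\big[\Delta\big(f(W)-f(W-\Delta)\big)\big].
\end{equation}
We write $\phi_M(x)=\max(-M,\min(x,M))$.

\begin{proof}[Proof of necessity]
Suppose that $\E F_\bW\to\mu_\gamma$. The second moment of $\E F_\bW$ is at most $(\E\vartheta_\iota)^2\le1$, so Fatou's lemma gives $\E\vartheta_\iota\to1$. In particular, Lemma~\ref{lem:sce}(a) applies.

\emph{Step 1: $S_\iota\cip1$, where $S_i=\sum_jW_{ij}^2$.}
Let $\chi_i$ and $\omega_i$ be the positive measures with Stieltjes transforms $G_{ii}$ and $q_i$. Thus $\omega_i$ is the spectral measure of $\bW_{-i}$ at the vector $(W_{ij})_{j\ne i}$, and $\omega_i(\R)=S_i$. We have $\E\chi_\iota=\E F_\bW\to\mu_\gamma$. By Lemma~\ref{lem:sce}(a), $\E q_\iota$ converges to the function $b$ in \eqref{eq:mp}. As $\E S_\iota\le1$, this gives $\E\omega_\iota\to\mu_\gamma^*$ weakly.

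It follows that the pairs $(\chi_\iota,\omega_\iota)$ of random finite measures are tight in the weak topology. Let $(\chi,\omega)$ be a subsequential limit in distribution. Then $\E\chi=\mu_\gamma$, and $\E\omega\le\mu_\gamma^*$ by Fatou's lemma. So $\chi$ and $\omega$ have compact support almost surely. Their Stieltjes transforms still satisfy $s_\chi=-1/(z+s_\omega)$. Expanding at infinity yields
\[
\int x^2d\chi=\omega(\R),\qquad\int x^4d\chi=\int x^2d\omega+\omega(\R)^2 .
\]
The first identity gives $\E\omega(\R)=1$, hence $\E\omega=\mu_\gamma^*$. The second then gives $2+\gamma=1+\gamma+\E[\omega(\R)^2]$. Thus $\omega(\R)=1$ almost surely, which proves the claim.

\emph{Step 2: for every $\vep>0$,}
\begin{equation}\label{eq:LW}
\frac1p\sum_{i\ne j}\E\big[W_{ij}^2\1(|W_{ij}|>\vep)\big]\to0 .
\end{equation}
Given $\y_i$, the $W_{ij}$, $j\neq i$, are independent, and $\alpha_{ij}:=\E[1-e^{-W_{ij}^2}\mid\y_i]\le1/p$. Since $\log(1-a)\ge-a-a^2$ on $[0,1/2]$, Jensen's inequality gives
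\[
\E e^{-S_\iota}=\E\prod_{j\ne\iota}(1-\alpha_{\iota j})\ge\exp\Big(-\frac1p\sum_{i\ne j}\E\big[1-e^{-W_{ij}^2}\big]-\frac1p\Big).
\]
The left-hand side tends to $e^{-1}$, while $p^{-1}\sum_{i\ne j}\E W_{ij}^2\le1$. Hence $p^{-1}\sum_{i\ne j}\E[W_{ij}^2-1+e^{-W_{ij}^2}]\to0$. The function $x-1+e^{-x}$ is nonnegative, and it is at least a positive multiple of $x$ on $[\vep^2,\infty)$. So \eqref{eq:LW} follows.

\emph{Step 3.} Apply \eqref{eq:stein} to the nondecreasing function $f(x)=x-\phi_\vep(x)$. We have $Wf(W)\le W^2\1(|W|>\vep)$ and $\Delta(f(W)-f(W-\Delta))\ge\frac12\Delta^2\1(|\Delta|>4\vep)$. With $c=4\vep\sqrt{p/d}$, independence of the two rows gives
\[
\E\big[W_{ij}^2\1(|W_{ij}|>\vep)\big]\ge\frac{d^2}{8p}\,\E\big((Y_{i1}-Y_{i2})^2-c\big)_+\,\E\big((Y_{j1}-Y_{j2})^2-c\big)_+\ge\frac{l_il_j}{8p},
\]
where $l_i=d\,\E(Y_{i1}^2-c)_+\in[0,1]$. The last step is Jensen's inequality, as $\E[Y_{i1}-Y_{i2}\mid Y_{i1}]=\frac n{n-1}Y_{i1}$. So the sum in \eqref{eq:LW} is at least $\frac18((\E l_\iota)^2-1/p)$, and $\E l_\iota\to0$. Since $x\1(x>2c)\le2(x-c)_+$ and $\E\vartheta_\iota\to1$, we obtain \eqref{eq:Lc}.
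\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}

For $\y=(Y_t)$ put $\mathcal L_c(\y)=(\sum_t(|Y_t|-c)_+^2)^{1/2}$. This function is $1$-Lipschitz, and
\begin{equation}\label{eq:Lip}
\tfrac14\sum_tY_t^2\1(|Y_t|>2c)\le\mathcal L_c(\y)^2\le\sum_tY_t^2\1(|Y_t|>c).
\end{equation}
Thus \eqref{eq:L} says that $\mathcal L_{\vep\gamma_p^{1/4}}(\y_\iota)\cip0$ for all $\vep>0$. This property is unaffected if $\y_\iota$ is moved by $o_\P(1)$ in norm.

Let $\check\y_i$ be the projection of $\y_i$ onto the centered vectors. Then $\|\y_i-\check\y_i\|^2=1-\|\check\y_i\|^2=\sqrt{\gamma_p}\,\beta_i$. So $\sqrt{n/p}\,(\bY\bY'-\bI)$ differs by a matrix of rank at most one from $\sqrt{n/p}\,\offdiag(\check\bY\check\bY')-\diag(\beta_i)$, and
\[
\sqrt{n/p}\,(\bY\bY'-\bI)\simeq\bH:=\bW(\check\bY)-\diag(\beta_i).
\]
If \eqref{eq:M} holds, then $\bH\simeq\bW(\check\bY)$, and \eqref{eq:L} is equivalent to \eqref{eq:Lc} for $\check\bY$. By Proposition~\ref{prop:lind}, it only remains to show that \eqref{eq:M} is necessary.

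Suppose that $\E F_\bH\to\mu_\gamma$. We have $\bH\le\bH_1:=\bW(\check\bY)-\diag(\min(\beta_i,1))$ in the semidefinite order, and $\E\|\bH_1\|_F^2\le2p$. As $\phi_M$ is nondecreasing and $\phi_M(x)\le x+x^2/M$,
\[
\E\int\phi_M\,dF_\bH\le\E\int\phi_M\,dF_{\bH_1}\le-\E\min(\beta_\iota,1)+2/M .
\]
For large $M$, the left-hand side tends to $\int x\,d\mu_\gamma=0$. Letting $M\to\infty$ gives \eqref{eq:M}.\qed

\subsection{Proof of Theorem \ref{thm:corr}}

Let $X_1,X_2,\dots$ be i.i.d.\ copies of $X$. Let $\bar X$ be the mean of the first $n$, and put $V_n^2=\sum_{t\le n}X_t^2$ and $\tilde V_n^2=\sum_{t\le n}(X_t-\bar X)^2$. Let $\tilde\y=(X_t-\bar X)_{t\le n}/\tilde V_n$. This vector is centered, so $\sqrt{n/p}\,(\bR_c-\bI)$ has the LSD $\mu_\gamma$ if and only if $\tilde\y$ satisfies \eqref{eq:L}.

If it does, then $\max_t|X_t-\bar X|/\tilde V_n\cip0$. Since $\tilde V_n\le V_n$ and $|X_1|/V_n\cip0$, we get $\max_{t\le n}|X_t|/V_n\cip0$ along $n=n_p$. For an arbitrary large $m$, choose the first $p$ with $n=n_p\ge m$, so that $m/n$ is bounded below. Given the order statistics of $X_1,\dots,X_n$, the ratio $V_m^2/V_n^2$ has mean $m/n$ and variance at most $\max_{t\le n}X_t^2/V_n^2$. Hence $\max_{t\le m}|X_t|/V_m\cip0$ along all integers. By O'Brien's theorem \cite{OB}, this property is equivalent to $X\in\mathrm{DAN}$.

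Now let $X\in\mathrm{DAN}$ and $\xi_t=X_t-\E X$. Classical results \cite{Feller} say that $\ell$ is slowly varying, $a_n^{-1}\sum_{t\le n}\xi_t=O_\P(1)$ and $a_n^{-2}\sum_{t\le n}\xi_t^2\cip1$. Hence $\|\tilde\y-(\xi_t/a_n)_t\|\cip0$. Put $x_n=a_n\gamma_p^{1/4}$, so that $x_n\to\infty$ and $x_n\lesssim a_n$. By \eqref{eq:Lip}, condition \eqref{eq:L} is equivalent to
\[
a_n^{-2}\sum_{t\le n}\xi_t^2\1(|\xi_t|\le\vep x_n)\cip1\qquad\text{for every }\vep>0.
\]
The mean of this sum is $\ell(x_n)/\ell(a_n)+o(1)$. Its variance tends to zero, because slow variation implies $\E[\xi^4\1(|\xi|\le x)]=o(x^2\ell(x))$. This proves (1).

Under \eqref{eq:M}, the uncentered row $(X_t/V_n)_t$ is within $o_\P(1)$ of $\tilde\y$. By Theorem~\ref{thm:sphere}, the claim for $\bR$ thus holds if and only if the claim for $\bR_c$ and \eqref{eq:M} both hold. Here
\[
\beta_1=\sqrt{n/p}\;\frac{\bar X^2}{\bar X^2+\tilde V_n^2/n},\qquad \tilde V_n^2/n=(1+o_\P(1))\ell(a_n).
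\]
If $\E X=0$, then $\beta_1=O_\P((np)^{-1/2})$. Otherwise $\beta_1\cip0$ if and only if $\sqrt{n/p}=o(\ell(a_n))$. This proves (2).\qed

\subsection{Proof of Theorem \ref{thm:decouple}}\label{sec:decouple}

We replace the entries one at a time, as in Lindeberg's method \cite{Chatterjee}. Each error is controlled by the multiplicity argument for quasirandom groups \cite{Gowers}.

It suffices to prove $L(\E F_\bW,\E F_{\bW^*})\to0$ for every deterministic array of order statistics. The convergence is then uniform over such arrays, and we can average over them. So let $\y_i=\pi_i\mathbf a_i$, with fixed $\mathbf a_i$ and independent uniform permutations $\pi_i$. Then $W_{ij}$ is a function of $\pi_i^{-1}\pi_j$. With the scaling $\sqrt{d/p}$, the matrix $\bW^*$ has independent entries with the same marginal laws as $\bW$.

\medskip\noindent\textbf{Truncation.}
Call a symmetric matrix $\bH$ with zero diagonal \emph{admissible} if $\E H_{ij}^2\le1/p$ and $|\E H_{ij}|\lesssim1/p$. For $M\ge1$, let $\bH^M$ have the entries $\phi_M(H_{ij})-\E\phi_M(H_{ij})$. On average at most $p/M^2$ entries of $\bH$ exceed $M$ in modulus, and $|\E\phi_M(H_{ij})|\lesssim1/p$. By \eqref{eq:pert}, $\limsup_pL(\E F_\bH,\E F_{\bH^M})\le M^{-2}$. By tightness, two admissible matrices satisfy $L(\E F_\bH,\E F_{\tilde\bH})\to0$ as soon as
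\begin{equation}\label{eq:cf}
p^{-1}\E\tr\big(e^{\mathrm it\bH^M}-e^{\mathrm it\tilde\bH^M}\big)\to0\qquad\text{for all }t\in\R,\ M\ge1 .
\end{equation}

\medskip\noindent\textbf{Expansion.}
Consider a hybrid matrix $\bH$ that has some entries from $\bW^M$ and the others from $(\bW^*)^M$. Fix $i\neq j$ and write
\[
\bH=\bH_0+\mathbf P,\qquad \mathbf P=e_iu'+ue_i'+e_jw'+we_j'+x(e_ie_j'+e_je_i').
\]
Here $x=H_{ij}$, the matrix $\bH_0$ vanishes on the rows and columns $i,j$, and the column vectors $u,w$ vanish in the coordinates $i,j$. The entries within one row of $\bH$ are independent, since given $\pi_i$ the permutations $\pi_i^{-1}\pi_k$, $k\neq i$, are i.i.d.\ uniform. They are bounded by $2M$ and have second moments at most $1/p$. Hence $\E e^{\|u\|^2}\le C_M$, and
\begin{equation}\label{eq:norms}
\E\|u\|^{2m}\le C_M\,m!,\qquad\E\|w\|^{2m}\le C_M\,m!\qquad(m\ge0).
\end{equation}
Iterating Duhamel's formula gives
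\[
\tr e^{\mathrm it\bH}=\sum_{m\ge0}\frac{(\mathrm it)^m}{m!}\int\tr\big(e^{\mathrm its_0\bH_0}\mathbf Pe^{\mathrm its_1\bH_0}\cdots\mathbf Pe^{\mathrm its_m\bH_0}\big)\,d\lambda_m(s),
\]
where $\lambda_m$ is the uniform probability on the simplex $\{s\ge0:s_0+\dots+s_m=1\}$. The matrices $U=e^{\mathrm is\bH_0}$ are unitary and symmetric, and they fix $e_i$ and $e_j$. So for $m\ge1$ the trace is a sum of at most $6^m$ terms $x^r\Psi$, where $\Psi$ is a product of factors $u'Uu$, $w'Uw$ and $u'Uw$, with varying $U$. If $\Psi$ has degree $m_1$ in $u$ and $m_2$ in $w$, then $r+m_1+m_2=m$. Using tensor products for the mixed factors, we can write
\begin{equation}\label{eq:factor}
\Psi=\sum_lf_l(\bH_0,u)\,g_l(\bH_0,w),\qquad\sum_l|f_l|^2\le\|u\|^{2m_1},\quad\sum_l|g_l|^2\le\|w\|^{2m_2}.
\end{equation}

\medskip\noindent\textbf{One replacement.}
Let $x=W^M_{ij}$, and replace it by an independent copy. The mean of $x^r\Psi$ changes by $\E[h(\pi_i^{-1}\pi_j)\Psi]$ in modulus, where $h(\pi_i^{-1}\pi_j)=x^r-\E x^r$. Define an operator on $L^2(S_n)$, with the uniform probability, by
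\[
(\mathcal Kg)(\sigma)=\E[h(\sigma^{-1}\pi)g(\pi)].
\]
We claim that, for $n\ge5$,
\begin{equation}\label{eq:K}
\|\mathcal K\|\le(4M)^m/\sqrt{pd}.
\end{equation}
The variable $x^r$ is a $(4M)^m$-Lipschitz function of $W_{ij}$, so $\tr\mathcal K^*\mathcal K=\E h^2\le(4M)^{2m}/p$. Both $\mathcal K$ and $\mathcal K^*$ commute with left translations, annihilate constants, and multiply the sign character by $\E[h\sgn]$. Every irreducible representation of $S_n$ other than the trivial and the sign representation has dimension at least $n-1=d$ \cite{JK}. On the orthogonal complement of these two characters, each eigenvalue of $\mathcal K^*\mathcal K$ therefore has multiplicity at least $d$. This gives \eqref{eq:K} on that complement. Next, swapping two coordinates of $\y_j$ flips the sign of $\pi_i^{-1}\pi_j$ and changes $W_{ij}$ by $\Delta$. By \eqref{eq:stein} with $f(x)=x$ we have $\E\Delta^2\le4/(pd)$. So $|\E[h\sgn]|\le\frac12(4M)^m\E|\Delta|\le(4M)^m/\sqrt{pd}$, and \eqref{eq:K} follows.

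Condition on all randomness except $\pi_i$ and $\pi_j$. Then $\bH_0$ is fixed, $u$ is a function of $\pi_i$, and $w$ is a function of $\pi_j$. By \eqref{eq:norms}--\eqref{eq:K} and the Cauchy--Schwarz inequality,
\[
|\E[h(\pi_i^{-1}\pi_j)\Psi]|\le\|\mathcal K\|\big(\E\|u\|^{2m_1}\,\E\|w\|^{2m_2}\big)^{1/2}\le C_M(4M)^m\sqrt{m!}\big/\sqrt{pd}.
\]
Since $\sum_m(24M|t|)^m/\sqrt{m!}<\infty$, one replacement changes $\E\tr e^{\mathrm it\bH}$ by $O((pd)^{-1/2})$. There are fewer than $p^2$ replacements, so the expression in \eqref{eq:cf} is $O(\sqrt{p/n})$.\qed

\medskip
The same expansion gives a comparison that we need below. It reflects the fact, known from \cite{Zak}, that only even moments matter for such matrices.

\begin{lemma}\label{lem:match}
Let $\bH$ and $\tilde\bH$ be admissible, each with independent entries above the diagonal. Suppose that $p^{-1}\sum_{i\ne j}|\E\phi_M(H_{ij})^r-\E\phi_M(\tilde H_{ij})^r|\to0$ for all $M\ge1$ and all even $r\ge2$. Then $\bH\simeq\tilde\bH$.
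\end{lemma}
\begin{proof}
Centering changes each of these moments by $O(p^{-3/2})$, so the hypothesis also holds for the entries of $\bH^M$ and $\tilde\bH^M$. Replace these entries one at a time, $x$ by $\tilde x$ say. Now $x,u,w,\bH_0$ are independent, and the term $x^r\Psi$ contributes $(\E x^r-\E\tilde x^r)\E\Psi$. Here $|\E\Psi|\le C_M\sqrt{m!}$, and $|\E x^r|,|\E\tilde x^r|\le(2M)^r/p$ for $r\geq1$. The terms with even $r$ contribute $o(1)$ to \eqref{eq:cf}, by the hypothesis and dominated convergence in $m$.

Each term $x^r\Psi$ is invariant under changing the sign of the $i$th basis vector, that is, under $(x,u)\mapsto(-x,-u)$. So if $r$ is odd, then $m_1$ is odd, and $\Psi$ has a factor $u'Uw$. We have $\E|u'Uw|^2\le p^{-2}\E\|U\|_F^2=1/p$, and therefore $|\E\Psi|\le C_M\sqrt{m!/p}$. These terms contribute $O(p^{-1/2})$.
\end{proof}

\section{Proofs of Theorems \ref{thm:spearman} and \ref{thm:sparse}}\label{sec:spearproofs}

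The rows of $\bZ$ are independent, exchangeable and centered, and $\sqrt{n/p}\,(\SR-\bI)\simeq\bW(\bZ)$. In this section and the next, we drop the row index when only one row is considered.

\subsection{Ranks in the presence of ties}

Let $n_1,n_2,\dots$ be the multiplicities of the values in a row. Replacing $n_l$ consecutive ranks by their mean lowers the sum of squares by $(n_l^3-n_l)/12$. Hence
\begin{equation}\label{eq:ties}
\|\check Q\|^2=\frac1{12}\Big(n^3-\sum_ln_l^3\Big).
\end{equation}
Call the smallest most frequent value the sample mode, and the $k$ other observations \emph{exceptional}. For $k\geq1$, let $\boldsymbol\sigma$ have the entries $\pm k^{-1/2}$ at the exceptional positions, according to whether the observation lies above or below the sample mode, and zeros elsewhere.

\begin{lemma}\label{lem:ranks}
\begin{enumerate}
\item[(a)] If $k\ge1$, then $\max_tZ_t^2\le3/k$ and $\|\z-\boldsymbol\sigma\|^2\lesssim k/n$. At the exceptional positions, $Z_t^2=k^{-1}(1+O(k/n))$.
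\item[(b)] We have $\E k\le n\delta$, and $k$ stochastically dominates a $\mathrm{Bin}(\lfloor n/2\rfloor,\delta)$ variable. If $\delta\to0$, then $k$ agrees with a $\mathrm{Bin}(n,\delta)$ variable with probability tending to one.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $\sum_ln_l^3\le n^2(n-k)$, we have $\|\check Q\|^2\ge n^2k/12$. Together with $|\check Q_t|\le n/2$, this gives the first bound. The other claims are immediate for $k>n/4$. Otherwise, an exceptional observation has $n/2-k\le|\check Q_t|\le n/2$, with the sign of $\sigma_t$, and every other one has $|\check Q_t|\le k/2$. Thus $\|\check Q\|^2=\frac14kn^2(1+O(k/n))$, and the claims follow.

(b) The number of observations outside the largest atom of the row law is $\mathrm{Bin}(n,\delta)$. It is at least $k$, and it equals $k$ if it is below $n/2$. For the lower bound, form $\lfloor n/2\rfloor$ disjoint pairs. Each pair is untied with probability $1-\sum_x\P(X_1=x)^2\ge\delta$, and an untied pair contains an exceptional observation.
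\end{proof}

\subsection{Proof of Theorem \ref{thm:spearman}}

By Lemma~\ref{lem:ranks}(b) and the inequalities of Markov and Chebyshev, \eqref{eq:threshold} is equivalent to $k_\iota\sqrt{\gamma_p}\cip\infty$. In this case the bound $Z_{\iota t}^2\le3/k_\iota$ gives \eqref{eq:Lc}.

Otherwise there is a constant $C$ such that, along a subsequence, the event $k_\iota\sqrt{\gamma_p}\le C$ has probability bounded away from zero. On this event $k_\iota/n\le C/\sqrt{np}\to0$. So either $\z_\iota=0$, or the $k_\iota$ exceptional entries all satisfy $Z_{\iota t}^2\ge1/(2k_\iota)\ge\sqrt{\gamma_p}/(2C)$. In both cases the sum in \eqref{eq:Lc} is at most $1/2$ for $\vep<1/(2C)$, so \eqref{eq:Lc} fails. Proposition~\ref{prop:lind} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:sparse}(1)}

As in Section~\ref{sec:decouple}, we fix the order statistics of all rows. For even $r\ge2$ and $M\geq1$, put $g_r(x)=x\min(M,x^{-1/2})^r$. This function is continuous on $[0,\infty]$, with $g_r(0)=0$ and $g_r(\infty)=\1(r=2)$. We have $p\,\E\phi_M(A_{ij})^r=g_r(pq_{ij})$. By Theorem~\ref{thm:decouple} and Lemma~\ref{lem:match}, it suffices to prove that
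\begin{equation}\label{eq:pair}
p\,\E\phi_M(W_{ij})^r-g_r(pq_{ij})\to0\qquad\text{uniformly in }i\ne j .
\end{equation}
Both terms vanish if $k_ik_j=0$. Passing to a subsequence, consider pairs with $k_i,k_j\ge1$ and $pk_ik_j/n\to\lambda\in[0,\infty]$. Write $W=W_{ij}$ and $q=q_{ij}$, so that $pq\to\lambda$.

\emph{Case $\lambda=\infty$.} Expand $\E W^4$ as a sum over four column indices. By \eqref{eq:mixed}, the patterns with $a\geq2$ distinct indices contribute $O(n^2p^{-2}n^{-a})$. For the remaining pattern we use $\E Z_{i1}^4\le3/(nk_i)$. This gives
\[
p\,\E W^4\lesssim\frac n{pk_ik_j}+\frac1p\to0 .
\]
Since $p\,\E W^2=1$, we get \eqref{eq:pair}.

\emph{Case $\lambda<\infty$.} Now $k_i,k_j=O(n/p)=o(n)$, and $q=k_ik_j/n$ eventually. Put $W^\circ=\sqrt{d/p}\,\ip{\boldsymbol\sigma_i}{\boldsymbol\sigma_j}$. Centering $\boldsymbol\sigma_i$ and $\boldsymbol\sigma_j$ changes their scalar product by at most $\sqrt{k_ik_j}/n$. So \eqref{eq:rows} and Lemma~\ref{lem:ranks}(a) give
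\[
p\,\E(W-W^\circ)^2\lesssim(k_i+k_j)/n+q\to0 .
\]
As $|\phi_M(x)^r-\phi_M(y)^r|\le rM^{r-2}|x-y|(|x|+|y|)$, we may replace $W$ by $W^\circ$ in \eqref{eq:pair}. The number $H$ of positions that are exceptional in both rows is hypergeometric, with $\E H=q$ and $\E H(H-1)\le q^2$. Hence $\P(H=1)=q+O(q^2)$ and $\P(H\ge2)\le q^2$. We have $W^\circ=0$ if $H=0$, and $|W^\circ|=\sqrt{d/(npq)}$ if $H=1$. Thus $p\,\E\phi_M(W^\circ)^r\to g_r(\lambda)$, which proves \eqref{eq:pair}.

Now let $\delta_i=\delta$ and $\sqrt{np}\,\delta\to c\in(0,\infty)$. Then $\delta\to0$ and $n\delta\to\infty$, so $pq_{12}\cip c^2$ by Lemma~\ref{lem:ranks}(b). The scaled adjacency matrix is admissible, and $p$ times its $r$th truncated moment is $g_r(c^2)$. Lemma~\ref{lem:match}, applied given $k_1,\dots,k_p$, yields the claim. If $c=0$, the expected number of nonzero entries of $\bA$ is at most $p^2n\delta^2=o(p)$, and the claim follows from \eqref{eq:pert}.\qed

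\subsection{Proof of Theorem \ref{thm:sparse}(2)}

By Lemma~\ref{lem:ranks}(b), $k_\iota$ converges in distribution to $K$ on $\{0,1,\dots,\infty\}$. We have $\tr\SR^m=\#\{i:k_i=0\}+\tr(\bZ\bZ')^m$. Expand $p^{-1}\E\tr(\bZ\bZ')^m$ into closed alternating walks. By \eqref{eq:mixed}, a class of walks with $a$ row vertices, $b$ column vertices and $e$ distinct edges contributes $O(p^{a-1}n^{b-e})$. As $e\ge a+b-1$, only trees survive, and for them $p^{a-1}n^{b-e}=\gamma_p^{a-1}$.

A closed walk on a tree traverses each edge an even number of times. A row vertex $u$ therefore contributes the factor
\[
\E\sum_{t_1,\dots,t_{d_u}\text{ distinct}}\ \prod_{l=1}^{d_u}Z_{\iota t_l}^{2m_l}+o(1),\qquad m_l\ge1,\quad m_1+\dots+m_{d_u}=h_u .
\]
The sum lies in $[0,1]$ and is a polynomial in the even power sums of $\z_\iota$. By Lemma~\ref{lem:ranks}(a), it tends to $k(k-1)\cdots(k-d_u+1)/k^{h_u}$ if $k_\iota=k\ge1$ is fixed, and to $\1(d_u=h_u)$ if $k_\iota\to\infty$. So the moments of $\E F_\SR$ converge to \eqref{eq:moments}. Since $|\mathcal T_m|\le m^{2m}$, the $m$th limiting moment $M_m$ is at most $1+(1+\gamma)^mm^{2m}$. Hence $\sum_mM_m^{-1/(2m)}=\infty$, which is Carleman's condition for laws on $[0,\infty)$. As $\SR$ is positive semidefinite, the proof is complete.\qed

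\section{Proof of Theorem \ref{thm:kendall}}\label{sec:kendallproofs}

\subsection{An exact decomposition}

We use a finite-sample version of the Hoeffding decomposition employed in \cite{BLR,BES,DFH}. For untied data it is the classical projection of Kendall's $\tau$ onto linear rank statistics \cite{HS}.

Give the antisymmetric $n\times n$ arrays the scalar product $\ip ab=\sum_{s<t}a_{st}b_{st}$. The arrays with vanishing row sums form a subspace $\mathcal C$ of dimension $N$. Its orthogonal complement consists of the arrays $(x_s-x_t)$. For one row of $\bX$, write
\[
\sign(X_s-X_t)=g_{st}+r_{st},\qquad g_{st}=\frac2n(\check Q_s-\check Q_t).
\]
Then $r\in\mathcal C$, so $r$ is the orthogonal projection of the sign array onto $\mathcal C$. For two rows, $\ip{g_i}{g_j}=\frac4n\ip{\check Q_{i\cdot}}{\check Q_{j\cdot}}$. In particular, $D_{ii}=3\|g_i\|^2/n^2$. Let $\bV$ have the rows $v_i=r_i/\|g_i\|$, with $v_i=0$ for constant rows. Then
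\begin{equation}\label{eq:exact}
\frac32\bT=\frac n{n-1}\offdiag\big(\bZ\bZ'+\bV\bV'\big).
\end{equation}

The counts $c_2$ and $c_3$ are elementary symmetric functions of the multiplicities $n_l$. Newton's identity gives $n^3-\sum_ln_l^3=3(nc_2-c_3)$. The sign array has squared norm $c_2$, so \eqref{eq:ties} yields
\[
\|g\|^2=c_2-c_3/n,\qquad\|r\|^2=c_3/n,\qquad\|v\|^2=\hat\theta .
\]
Double counting shows that $3c_3\le nc_2$. It also shows that $2c_3\le kc_2$, because a triple of distinct values contains at least two exceptional observations. Therefore
\begin{equation}\label{eq:vnorm}
\|v\|^2\le\min\Big(\frac12,\frac{3k}{4n}\Big).
\end{equation}

A random element $a$ of $\mathcal C$ whose law is invariant under relabeling the indices is isotropic in $\mathcal C$. Indeed, swapping $1$ and $2$ shows that $\E a_{12}a_{34}=0$, and the row sums give $\E a_{12}a_{13}=-\E a_{12}^2/(n-2)$. So the second moments are determined by $\E\|a\|^2$, and they agree with those of a suitable multiple of a standard Gaussian vector in $\mathcal C$. This applies to $r$, $v$ and $v/\|v\|$, the last being $0$ if $v=0$.

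\subsection{Proof of part (1)}

By isotropy and \eqref{eq:vnorm}, $\E\ip{v_i}{v_j}^2\le1/N$ for $i\ne j$. Thus
\[
p^{-1}\E\big\|\sqrt{n/p}\,\offdiag(\bV\bV')\big\|_F^2\le n/N\to0,
\]
and the claim follows from \eqref{eq:exact} and \eqref{eq:pert}.\qed

\subsection{Quadratic forms in the remainder}

For one row, let $P_2=\P(X_1\ne X_2)$. Let $P_3$ be the probability that $X_1,X_2,X_3$ are distinct, and $P_*$ the probability that they are not all equal. Then
\[
P_*\ge P_2\ge\delta,\qquad P_3\le3\delta^2,\qquad3P_2=2P_*+P_3,\qquad\E\|r\|^2=NP_3/3 .
\]
Put $\Gamma=2NP_*/3$ and $\tilde v=r/\sqrt\Gamma$, with $\tilde v=0$ if $\delta=0$. This vector is isotropic, and $\E\|\tilde v\|^2=\theta\le\min(1/2,3\delta/2)$.

\begin{lemma}\label{lem:quad}
Uniformly over all row laws, $\E\|v-\tilde v\|^2\lesssim n^{-1/3}$. Moreover, $\Var(\tilde v\bB\tilde v')\lesssim n^{-3}\|\bB\|_F^2$ for every complex symmetric matrix $\bB$ on $\mathcal C$.
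\end{lemma}
\begin{proof}
We may assume that $\delta>0$. We have $\E\|g\|^2=\binom n2P_2-NP_3/3=\Gamma+O(n)$. Changing one observation changes $\|g\|^2$ by $O(n)$, so $\Var(\|g\|^2)\lesssim n^3$ by the Efron--Stein inequality. Since $\tilde v=v\|g\|/\sqrt\Gamma$,
\[
\E\|v-\tilde v\|^2\le\E\big(\|g\|^2/\Gamma-1\big)^2\lesssim1/(n\delta^2).
\]
On the other hand, \eqref{eq:vnorm} and $\E k\le n\delta$ give $\E\|v-\tilde v\|^2\lesssim\delta$. The smaller of these two bounds is $O(n^{-1/3})$.

Let $r^{(s)}$ arise from $r$ by resampling $X_s$, and let $\Pi_s$ be the coordinate projection onto the pairs that contain $s$. Then $r-r^{(s)}$ is the projection onto $\mathcal C$ of an array $a=\Pi_sa$ with $\|a\|^2\le4n$. By symmetry of $\bB$,
\[
\big|r\bB r'-r^{(s)}\bB r^{(s)\prime}\big|^2=\big|\ip{a}{(r+r^{(s)})\bB}\big|^2\le8n\big(\|\Pi_s(r\bB)\|^2+\|\Pi_s(r^{(s)}\bB)\|^2\big).
\]
As $\sum_s\Pi_s$ is twice the identity, the Efron--Stein inequality and isotropy give
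\[
\Var(r\bB r')\le16n\,\E\|r\bB\|^2=\tfrac{16}3nP_3\|\bB\|_F^2 .
\]
Now divide by $\Gamma^2$ and use $P_3\le3P_*^2$.
\end{proof}

Taking $\bB=\bI$ gives $\Var(\|\tilde v\|^2)\lesssim1/n$. Consequently, $\max_i\E|\hat\theta_i-\theta_i|\to0$.

\subsection{Proof of parts (2) and (3)}

Since $\diag(\bZ\bZ')=\bJ$, identity \eqref{eq:exact} reads
\begin{equation}\label{eq:ultra}
\frac32\bT+\bJ=\frac n{n-1}\big(\bZ\bZ'+\offdiag(\bV\bV')\big)-\frac1{n-1}\bJ .
\end{equation}
In part (2), the matrix $\bZ\bZ'$ has rank at most $n=o(p)$, and $\sqrt{N/p}\,\bJ/(n-1)$ has norm $O(p^{-1/2})$. By \eqref{eq:pert}, \eqref{eq:rows} and Lemma~\ref{lem:quad}, with $d=N$,
\[
\sqrt{N/p}\,\big(\tfrac32\bT+\bJ\big)\simeq\bW(\bV)\simeq\bW(\tilde\bV).
\]
The rows $\tilde v_i$ satisfy the norm assumption of Lemma~\ref{lem:sce} with $\vartheta_i=\theta_i$. By Lemma~\ref{lem:quad} and \eqref{eq:BF},
\[
\E\Var_i(q_i)\lesssim n^{-3}N^2/p\lesssim n/p\to0 .
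\]
So the LSD is $\mu_{\kappa,\nu}$.

If the $\theta_i$ are bounded below, multiply \eqref{eq:ultra} on both sides by $\hat\Theta^{-1/2}$. The rank bound is unchanged. After scaling, the last term is diagonal with $\iota$th entry $O_\P(p^{-1/2})$. The rows $v_i$ become $v_i/\|v_i\|$, and $\max_i\E\|v_i/\|v_i\|-\tilde v_i/\sqrt{\theta_i}\|^2\to0$ by Lemma~\ref{lem:quad} and the remark after it. The same argument, applied to the rows $\tilde v_i/\sqrt{\theta_i}$, gives the LSD $\mu_\kappa$.

In part (3), the matrix $\bZ\bZ'+\bV\bV'$ has rank at most $n+N=o(p)$. Since $\offdiag(\bV\bV')=\bV\bV'-\hat\Theta$, identity \eqref{eq:ultra} yields $\frac32\bT+\bJ\simeq-\hat\Theta\simeq-\diag(\theta_1,\dots,\theta_p)$.\qed

\end{document}
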